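\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Harmonic Measure of Off-Lattice Diffusion Limited Aggregates:
Phase Transition at $q=0$ and Infinite $\alpha_{\max}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the phase transition in the multifractal spectrum of the harmonic
measure of off-lattice Diffusion Limited Aggregates (DLA), resolved on the
scale of the particles. Numerical studies have placed it at a small negative
$q^*$, with a finite $\alpha_{\max}$. We prove that, with probability one, the
generalized dimensions $D_q$ are infinite for every $q<0$, so that $q^*=0$
exactly. For any $\delta>0$, a sufficiently large cluster of radius $R$ has
positive growth probabilities smaller than $\exp(-R^{1/2-\delta})$. The
singularity spectrum has no right end: $f(\alpha)\ge1$ for all $\alpha\ge1$.
These probabilities belong to cavities behind nearly closed necks.
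\end{abstract}
\maketitle

Diffusion Limited Aggregation (DLA) \cite{WS} builds a fractal cluster from
random walkers that stick on first contact. The growth is governed by the
harmonic measure, which is the distribution of the point of contact. This
measure is large on the tips and extremely small in the screened interior.
How small it becomes has been debated since the 1980s, and the answer decides
the form of half of the multifractal spectrum.

We consider the standard off-lattice model in the plane, with discs of unit
diameter centered at $x_0=0,x_1,x_2,\dots$. Write $B(z,r)$ for the open disc of
radius $r$ about $z$. The center of a new particle performs Brownian motion
from infinity until it is absorbed on
\begin{equation}
K_n=\bigcup_{i\le n}\overline{B}(x_i,1).
\end{equation}
The absorption point is $x_{n+1}$, its law $\omega_n$ is the harmonic measure,
and the particle it touches is its parent. The growth probability of particle
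$i$ is $p_i=\omega_n(\partial B(x_i,1))$. As the radius $R_n$ of the cluster we
take the logarithmic capacity of $K_n$. It lies between $\frac14{\rm diam}\,K_n$
and ${\rm diam}\,K_n$, and the area bound for capacity gives
$\sqrt n/2\le R_n\le n+1$. Cover the plane by a square grid of mesh $\ell$, and
let $P_i(\ell)$ be the measures of the boxes that have positive measure. The
generalized dimensions are \cite{HP,HJKPS}
\begin{equation}
D_q=\lim_{n\to\infty}\frac{1}{q-1}\,
\frac{\log\sum_iP_i^q(\ell)}{\log(\ell/R_n)} .
\label{Dq}
\end{equation}
The function $f(\alpha)$ expresses that about $(R_n/\ell)^{f(\alpha)}$ boxes
have $P_i\approx(R_n/\ell)^{-\alpha}$. The phase transition is the value $q^*$
below which $D_q$ is infinite. Throughout, the box size may be fixed or may
grow slowly:
\begin{equation}
1\le\ell\le\ell_n\equiv(\log n)^{1/3}.
\label{ell}
\end{equation}

The early proposals for the smallest positive growth probability $p_{\min}$
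differed widely. Lee and Stanley \cite{LS} suggested an exponential decay in
$R_n^2$. Blumenfeld and Aharony \cite{BA} obtained a stretched exponential in
$n$ from long channels, and Schwarzer {\it et al.} \cite{Sch} argued for
$\exp[-c(\log n)^2]$ from voids joined by necks. Mandelbrot and Evertsz
\cite{ME} advocated a ``left-sided'' $f(\alpha)$; see also \cite{EMW}. Harris
and Cohen \cite{HC} argued for a power law and hence a finite $\alpha_{\max}$.
Computations that resolve the rarest events have favored the last view. With
the iterated conformal maps of Hastings and Levitov \cite{HL}, Jensen {\it et
al.} \cite{J1} found $q^*=-0.17\pm0.02$ and $\alpha_{\max}\approx20$, and later
traced the transition to wedge-shaped fjords \cite{J2}. Hanan and Heffernan
\cite{HH} estimated $\alpha_{\max}\approx15$. Adams {\it et al.} \cite{ASSZ}
sampled the disc model itself with up to $10^6$ particles and reported
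$q^*\approx-0.1$ and $\alpha_{\max}\approx14$. They also noticed passages
barely wider than a particle, which required special numerical treatment.
Rigorous work on DLA has concerned the radius \cite{Kesten,Losev}, holes
\cite{EW}, and boundary size and near contacts \cite{DJ}. To our knowledge none
of it determines $q^*$.

In this Letter we prove that in the disc model such passages force $q^*=0$. Fix
$0<\delta<1/2$. With probability one, the following two statements hold for all
sufficiently large $n$.

\medskip\noindent
(I) {\it For every $S$ with $\log R_n\le S\le R_n^{1/2-\delta}$, at least
$R_n^{1-\delta}/S^2$ particles of $K_n$ satisfy}
\begin{equation}
e^{-(1+\delta)S}\le p_i\le e^{-S}.
\label{main}
\end{equation}

\noindent
(II) {\it At some time $m\in[n,2n]$, a particle of $K_m$ satisfies}
$0<p_i\le\exp(-n^{1/2-\delta})$.

\medskip\noindent
{\it Both statements also hold with particles replaced by boxes and $p_i$ by
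$P_i(\ell)$, for every grid obeying (\ref{ell}).}
\medskip

The mechanism is simple. Two discs of $K_n$ separated by a gap $\varepsilon$
transmit a fraction of order $\exp(-\pi^2/\sqrt\varepsilon)$ of the walkers,
while forming such a gap costs a probability of order only $\varepsilon$. The
difficulty is to show that the gap is the sole entrance to a cavity, and that
the cavity is still accessible at time $n$. We cannot ask $k$ consecutive
walkers to build the cavity, since at a typical site this costs $R_n^{-k}$. We
must wait for about $R_n$ steps, and meanwhile faster tips might shield the
site. We exclude this by combining Makarov's estimate for the derivative of a
conformal map \cite{Mak} with Kesten's counting of chains of particles
\cite{Kesten}. Makarov's theorem was applied to growth bounds for DLA in
\cite{Losev}, and holes in lattice DLA were obtained in \cite{EW}.

Let $n$ be large and set
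\begin{equation}
A=\exp[(\log n)^{3/5}] .
\end{equation}
The letters $c,C$ denote positive absolute constants that may change from line
to line. We condition on the growth up to a time $a\in[n/2,2n]$, write
$R=R_a$, and fix an integer $T$ with
\begin{equation}
R/A^9\le T\le R/A^7 .
\label{T}
\end{equation}
All estimates below are uniform in the cluster $K_a$.

Let $G_m$ be the Green function of the exterior of $K_m$ with pole at infinity,
extended by zero. It decreases with $m$, and $\nabla^2G_m=2\pi\omega_m$.
Besides Harnack's inequality we use three standard facts \cite{GM}.

(a) By Jensen's formula, $\omega_m(B(z,r))\le C\sup_{B(z,2r)}G_m$.

(b) If $B(z,r)$ misses $K_m$, a walker from infinity reaches $B(z,r/2)$ with
probability at most $G_m(z)/\log2$. Indeed, the Green function with pole $z$ is
at least $\log2$ on $B(z,r/2)$ and equals $G_m(z)$ at infinity.

(c) If $K_m$ meets $\overline B(z,r)$ and is not contained in $B(z,3r)$, a
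walker started in $\overline B(z,r)$ is absorbed within $B(z,3r)$ with
probability at least $c$. Indeed, a free walker encircles $\overline B(z,r)$
before leaving $B(z,3r)$ with probability at least $c$, and $K_m$ is connected.

Let $\Phi(\zeta)=R\zeta+O(1)$ map $|\zeta|>1$ conformally onto the exterior of
$K_a$, so that $G_a(\Phi(\zeta))=\log|\zeta|$. Put $d(z)={\rm dist}(z,K_a)$.
The theorems of Koebe and Bieberbach \cite{Pom} give
\begin{equation}
\frac14\le\frac{d(\Phi(\zeta))}{(|\zeta|-1)|\Phi'(\zeta)|}\le4,\qquad
\left|\frac{\Phi''(\zeta)}{\Phi'(\zeta)}\right|\le\frac{4}{|\zeta|-1}.
\label{koebe}
\end{equation}

The first step is to find a region that carries most walkers and in which the
field is close to $1/R$. Expand
$b(\zeta)=\log[\Phi'(\zeta)/R]=\sum_{j\ge1}b_j\zeta^{-j}$. The mean of $|b|^2$
on the circle $|\zeta|=e^s$ is $I(s)=\sum_j|b_j|^2e^{-2js}$. By Parseval's
identity, $I''(s)$ is four times the mean of $|\zeta b'|^2$, so (\ref{koebe})
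gives $I''(s)\le C/s^2$ for $s\le1$. Also $I(1)$ and $|I'(1)|$ are at most
$I''(1)$. Integrating twice yields Makarov's bound $I(t)\le C\log(1/t)$ for
$t\le1/2$. We take $t=A^2/R$ and define
\begin{equation}
\Gamma=\{\zeta:\ |\zeta|\ge e^t,\ R/A\le|\Phi'(\zeta)|\le RA\},
\end{equation}
and $V=\Phi(\Gamma)$. Follow a walker from infinity in the $\zeta$ plane until
it reaches $|\zeta|=e^t$. Along its path ${\rm Re}\,b$ is a bounded martingale
that starts at zero, and the end point is uniform on the circle. By Doob's
inequality the walker leaves $\Gamma$ on the way with probability at most
\begin{equation}
I(t)/(\log A)^2\le C(\log n)^{-1/5}<1/4 .
\label{doob}
\end{equation}
From (\ref{koebe}) and $\log|\zeta|\le|\zeta|-1$, every $z\in V$ satisfies
\begin{equation}
d(z)\ge A/4,\qquad G_a(z)\le4A\,d(z)/R .
\label{V}
\end{equation}

Next we show that the cluster does not enter $V$ for $2T$ steps:
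\begin{equation}
{\rm Prob}\,(K_{a+2T}\cap V\ne\emptyset)\le e^{-A}.
\label{barrier}
\end{equation}
Suppose that a particle lands within distance $1$ of some $z\in V$, and let
$j=\lfloor d(z)/4\rfloor\ge A/17$. This particle and its $j-1$ closest
ancestors lie within distance $j$ of $z$, so all of them arrived after time
$a$. They occupy a sequence of $j$ unit grid squares, each equal to or touching
the preceding one. By Harnack's inequality in $B(z,d(z))$ and (\ref{V}),
$G_a\le60Aj/R$ within distance $2$ of the center of each square. This property
of a square is determined at time $a$. By (a) and $G_m\le G_a$, a square with
this property is hit with conditional probability at most $CAj/R$ at every
later step. There are at most $Cn^29^j$ sequences of squares, and
$\binom{2T}{j}\le(2eT/j)^j$ choices of the arrival times. The probability in
(\ref{barrier}) is therefore at most
\begin{equation}
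Cn^2\sum_{j\ge A/17}(CTA/R)^j ,
\end{equation}
which is less than $e^{-A}$ by (\ref{T}).

We now select the sites where cavities will be built. Divide the circle
$|\zeta|=e^t$ into $M=\lceil1000/t\rceil$ equal arcs, whose length is between
$t/200$ and $t/100$. Call an arc good if, with probability at least $1/(2M)$,
the walker stays in $\Gamma$ and ends on that arc. Each arc receives total
probability $1/M$, so by (\ref{doob}) at least $M/2$ arcs are good. Choose a
point $\zeta\in\Gamma$ on each good arc and put $w=\Phi(\zeta)$. By
(\ref{koebe}),
\begin{equation}
A/4\le d(w)\le8A^3 ,
\end{equation}
and by Koebe's growth theorem the image of the arc lies in $B(w,d(w)/4)$.

The discs $B(\zeta,t/2)$ have bounded overlap, and their images contain the
discs $B(w,A/8)$, which therefore have bounded overlap too. Put $\rho=10A^3$.
Comparing areas, a disc of radius $6\rho$ contains at most $CA^4$ of the points
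$w$. Hence we can select $cR/A^6$ of them for which the discs $B(w,3\rho)$ are
disjoint. Since $\omega_a$ has total mass one, at least half of these satisfy
$\omega_a(B(w,3\rho))\le CA^6/R$. We keep
\begin{equation}
N=\lfloor R/A^7\rfloor
\end{equation}
such points and call them sites. Apply (c) to $K_a$ and recall that the cluster
only grows. At every time $m\ge a$ we get
\begin{equation}
{\rm Prob}\,\big(\text{a walker reaches }\overline B(w,\rho)\big)
\le\beta\equiv A^7/R .
\label{upper}
\end{equation}
Conversely, suppose that $K_m$ misses both $V$ and $B(w,d(w)/2)$. A walker that
stays in $V$ is not absorbed, so the definition of a good arc and (b) give
\begin{equation}
{\rm Prob}\,\big(\text{it reaches }B(w,d(w)/4)\big)\ge\frac1R,\quad
G_m(w)\ge\frac1R .
\label{lower}
\end{equation}

At each site we try to grow a structure that we call a cage. Choose coordinates
with $w=(0,d)$, where $d=d(w)$, and with the origin at a point of $K_a$ nearest
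to $w$. The disc $B(w,d)$ misses $K_a$. Let $h=\lceil3\ell_n\rceil+10$, so that
$h^2\ll d$. The ideal cage consists of $k=10h-1$ points $y_1,\dots,y_k$ of the
square lattice. They are added in unit steps along three paths, in this order:
\begin{align}
\text{stem: }&(0,0)\to(0,2h),\nonumber\\
\text{left: }&(-1,h)\to(-h,h)\to(-h,3h)\to(-1,3h),\nonumber\\
\text{right: }&(1,h)\to(h,h)\to(h,3h-1)\nonumber\\
&\qquad\to(1,3h-1)\to(1,3h).
\end{align}
The two arms form a ring around the top of the stem, and their ends are at
distance $2$. Each $y_j$ with $j\ge2$ has exactly one earlier lattice neighbor,
its parent, and is at least $\sqrt2$ away from all other earlier points.

An actual cage is grown by hitting $k$ successive targets. Put
$\eta=10^{-4}/k$. The first target is the part of the boundary in $B(0,\eta)$.
For $1<j<k$, displace the actual parent by the ideal unit step; the target is
the arc of the unit circle about the parent that lies within $\eta$ of this
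point. All these particles are then within $10^{-4}$ of their ideal positions.
For the last particle fix $0<\varepsilon_1<\varepsilon_2\le10^{-4}$, and let
$u$ be the actual end of the left arm. The target consists of the points $x$ on
the unit circle about the parent with $|x-y_k|\le10^{-3}$ and
\begin{equation}
|x-u|=2+\varepsilon,\qquad\varepsilon_1\le\varepsilon\le\varepsilon_2 .
\end{equation}
Near $y_k$ this circle runs horizontally, so $|x-u|$ sweeps through the whole
required interval. As $|x-u|$ changes no faster than arc length, the last
target has length at least $\Delta\equiv\varepsilon_2-\varepsilon_1$.

Suppose that $K_m$ misses $V$, and that the particles which have landed in
$B(w,\rho)$ since time $a$ are exactly the first $j-1$ particles of a cage. We
claim that
\begin{equation}
\omega_m(j\text{th target})\ge
\begin{cases}\kappa,&j<k,\\ \kappa\Delta,&j=k,\end{cases}
\qquad\kappa=\frac{A^{-C}}{R}.
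\label{target}
\end{equation}
For $j=1$, the walker reaches $B(w,d/4)$ with the probability in (\ref{lower}).
By the Poisson formula it then leaves $B(w,d)$ within $\eta/3$ of the origin
with probability at least $c\eta/d$, and (c) proves the claim.

For $j\ge2$, note that a point $(0,Y)$ with $4h\le Y\le d$ is at least $Y/5$
away from $K_m$. Harnack's inequality along this segment and (\ref{lower}) give
\begin{equation}
G_m(0,4h)\ge d^{-C}/R\ge A^{-C}/R .
\label{top}
\end{equation}
Let $y_j^+$ be the point obtained by prolonging the ideal step to $y_j$ by
$1/5$. Join it to $(0,4h)$ by moving up to height $4h$ and then horizontally;
for the points on the bottom side of the ring, first move outward to abscissa
$\pm2h$. This path has length at most $8h$ and stays at least $1/6$ away from
$K_m$. Harnack's inequality loses a factor $e^{-Ch}\ge1/A$ along it, so
$G_m(y_j^+)\ge A^{-C}/R$. At each point of the target there is an externally
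tangent disc of radius $1/10$ that misses $K_m$, with center inside
$B(y_j^+,1/8)$. Harnack's inequality in this disc shows that the density
$|\nabla G_m|/2\pi$ of $\omega_m$ on the target is at least $c\,G_m(y_j^+)$.
Multiplying by the length of the target proves (\ref{target}).

We turn to the screening produced by a complete cage. Assume again that $K_m$
misses $V$ and that nothing but the cage has landed in $B(w,\rho)$ since time
$a$. Use a complex coordinate $z$ centered at the midpoint of $u$ and $x$, with
both points on the real axis and the positive imaginary axis pointing out of
the ring. The bipolar map
\begin{equation}
\chi+i\varphi=\log\frac{\sigma+z}{\sigma-z},\qquad
\sigma=\sqrt{\varepsilon+\varepsilon^2/4},
\end{equation}
sends the unit circles about $u$ and $x$ to the lines $\chi=\mp\chi_0$, where
$\sinh\chi_0=\sigma$. We call neck the preimage of the rectangle
$|\chi|<\chi_0$, $|\varphi|<\varphi_0\equiv2\arctan(1/5\sigma)$. It lies in
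$|z|\le1/5$, and its outer and inner ends are centered at $z=i/5$ and $z=-i/5$.
Even when prolonged by $\chi_0$ at both ends it stays within $|z|<1/4$, where
there are no other discs of $K_m$. The rectangle has width $W=2\chi_0$ and
length $L=2\varphi_0=2\pi-O(\sqrt\varepsilon)$. Since
$\chi_0=\sqrt\varepsilon\,[1+O(\varepsilon)]$,
\begin{equation}
\Lambda\equiv\pi L/W=\pi^2/\sqrt\varepsilon+O(1).
\end{equation}

Let $x_*$ be the particle at the top of the stem and $p_*$ its growth
probability. The closed polygon through the centers of the ring lies in $K_m$,
except for the cross section $\varphi=0$ of the neck. The disc
$B(x_*,3\ell_n)$ lies inside this polygon and away from the neck. A walker from
outside must therefore traverse the neck to reach this disc. Let $\gamma$ be
the cross section at distance $W/2$ from the outer end of the rectangle. Let
$\mu$ be the supremum, over starting points on $\gamma$, of the probability to
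reach the inner end before absorption. In a rectangle of width $W$, a walker at
distance $r$ from an end exits through that end with probability at most
$(4/\pi)e^{-\pi r/W}$. From $\gamma$ the walker thus exits through the outer
end with probability less than $1/2$, and it must then return to $\gamma$
before it can reach the inner end. Hence $\mu\le\mu/2+Ce^{-\Lambda}$. Together
with (\ref{upper}) this gives
\begin{equation}
p_*\le\omega_m(B(x_*,3\ell_n))\le C\beta e^{-\Lambda}.
\label{small}
\end{equation}

For the reverse bound, (\ref{top}) still holds, and Harnack's inequality down
the axis of the cage gives $G_m\ge A^{-C}/R$ at $z=i/5$. Harnack's inequality
in the prolonged rectangle extends this to the middle half of the outer end.
Consider the point on the axis of the rectangle at distance $W/2$ from the
inner end. Seen from there, the middle half of the outer end has harmonic
measure at least $ce^{-\Lambda}$, because the first term of its Fourier series
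dominates when $L/W$ is large. So $G_m\ge A^{-C}e^{-\Lambda}/R$ at this point,
which is close to $z=-2i/11$. From there move straight down to the circle of
radius $11/10$ about $u$, follow that circle to its lowest point, descend two
more units, and go straight to $(0,2h+6/5)$. This path has length at most $Ch$
and stays at least $c$ away from $K_m$. Harnack's inequality along it, and
tangent discs at the top of $B(x_*,1)$, give $p_*\ge A^{-C}e^{-\Lambda}/R$.
With (\ref{small}) we conclude that
\begin{equation}
-\log p_*=\log R+\frac{\pi^2}{\sqrt\varepsilon}+O(\log A).
\label{screen}
\end{equation}
For any grid obeying (\ref{ell}), the unit circle about $x_*$ meets at most
nine boxes, all contained in $B(x_*,3\ell_n)$. One of them has measure at least
$p_*/9$, and by (\ref{small}) it also satisfies (\ref{screen}). Different sites
give different boxes, so we need not discuss boxes separately any more.

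It remains to count the cages. The sites compete for walkers and screen each
other, but (\ref{upper}) and (\ref{target}) allow a comparison with independent
trials. Since $N\beta\le1$, we can assign to the sites disjoint intervals
$I_w\subset[0,1]$ of length $\beta$. Choose subintervals
$J'_w\subset J_w\subset I_w$ of lengths $\kappa\Delta$ and $\kappa$. Let
$U_1,U_2,\dots$ be independent and uniform on $[0,1]$. We generate $x_{a+i}$
from $U_i$ and auxiliary randomness, with the correct law $\omega_{a+i-1}$,
subject to two rules. First, the particle lands in $B(w,\rho)$ only if
$U_i\in I_w$. Second, when the hypotheses of (\ref{target}) hold at $w$, the
event $U_i\in J_w$ sends the particle to the next target; for the last target
we use $J'_w$ instead. To achieve this, assign to $J_w$ (or $J'_w$) an equal
mass from the target, which is possible by (\ref{target}). Assign the remaining
mass of $B(w,\rho)$ to part of the rest of $I_w$, which is possible by
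(\ref{upper}). Fill what is left of $[0,1]$ with the mass outside all these
discs. The resulting process is exactly DLA.

Say that $w$ wins in $\nu$ steps if exactly $k$ of $U_1,\dots,U_\nu$ fall in
$I_w$, the first $k-1$ of them in $J_w$ and the last in $J'_w$. Suppose that
$\nu\le2T$ and that $K_{a+\nu}$ misses $V$. Then at time $a+\nu$ every winning
site carries a complete cage and nothing else, so (\ref{screen}) applies. If
$\nu$ is an independent Poisson variable of mean $T$, the sites win
independently, each with probability
\begin{equation}
\pi_0=e^{-T\beta}\,\frac{(T\kappa)^k}{k!}\,\Delta\ \ge\ A^{-Ck}\Delta
=n^{-o(1)}\Delta .
\end{equation}
Here we used (\ref{T}) and $k\log A=O((\log n)^{14/15})$.

Given $S\ge\log R$, we choose $\varepsilon_1$ and $\varepsilon_2$ so that
$\pi^2/\sqrt\varepsilon$ ranges from $(1+\delta/3)S-\log R$ to
$(1+2\delta/3)S-\log R$. This range has length $\delta S/3$ and lies in
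$[\delta S/3,2S]$. Hence $\varepsilon_2\le10^{-4}$ for large $n$, and
$\Delta\ge\delta/S^2$. Since $\log A=o(S)$, Eq.~(\ref{screen}) becomes
\begin{equation}
(1+\delta/4)S\le-\log p_*\le(1+3\delta/4)S ,
\label{window}
\end{equation}
and the number of winners is binomial with mean
\begin{equation}
N\pi_0\ge n^{-o(1)}R/S^2 .
\label{mean}
\end{equation}

To prove (I), fix integers $T\le n/2$ and $S\le n$, and put $a=n-T$. Suppose
that $K_a$ satisfies (\ref{T}) and $\log R\le S\le6R^{1/2-\delta}$. The mean in
(\ref{mean}) is then at least $n^{\delta/2}$. By Chernoff's bound, the number
of winners is below half its mean with probability at most
$\exp(-n^{\delta/2}/8)$. The event $\nu=T$ has probability at least
$1/(3\sqrt T)$, so conditioning on it increases this bound by a factor of at
most $3\sqrt n$. Using (\ref{barrier}), the probability that $K_n$ has fewer
than $N\pi_0/2$ cages obeying (\ref{window}) is at most
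\begin{equation}
e^{-A}+3\sqrt n\,\exp(-n^{\delta/2}/8).
\end{equation}
This remains summable in $n$ after multiplication by the number $n^2$ of pairs
$(T,S)$. By the Borel--Cantelli lemma, almost surely no admissible pair fails
once $n$ is large. Now take $T=\lfloor R_n/A^8\rfloor$. The diameter grows by
at most $2T$ in $T$ steps, so $R_n\le4R_a+2T$ and $R_n/5\le R_a\le R_n$. Thus
(\ref{T}) holds, and $\lceil S\rceil$ is admissible for every $S$ in the range
of (I). Equations (\ref{window}) and (\ref{mean}), applied to $\lceil S\rceil$,
prove (I).

To prove (II), take $S=n^{1/2-\delta}$ and repeat the construction in
consecutive rounds. Round $j$ starts at time $a_j$, with $a_1=n$, uses
$T_j=\lfloor R_{a_j}/A^8\rfloor$, and lasts for a Poisson number $\nu_j$ of
steps with mean $T_j$. We stop when the time reaches $3n/2$. In each round,
except with conditional probability $2e^{-A}$, we have $1\le\nu_j\le2T_j$ and
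the cluster misses the region $V$ of that round. Except with probability
$2ne^{-A}$ this holds in all rounds; they then end before time $2n$, and
$\sum_jT_j\ge n/4$. By (\ref{mean}), round $j$ has no winner with conditional
probability
\begin{equation}
(1-\pi_0)^N\le\exp(-n^{\delta-1}T_j).
\end{equation}
So $\exp(n^{\delta-1}\sum_{i\le j}T_i)$, multiplied by the indicator that the
first $j$ rounds have no winner, is a nonnegative supermartingale. The
probability that $\sum_iT_i$ reaches $n/4$ without a winner is therefore at
most $\exp(-n^\delta/4)$. Equation (\ref{window}) and the Borel--Cantelli lemma
prove (II).

We can now read off the spectrum. The choice $S=R_n^{1/2-\delta}$ in (I) shows
that for $q<0$
\begin{equation}
\sum_iP_i^q(\ell)\ge\exp\big(|q|\,R_n^{1/2-\delta}\big),
\end{equation}
so the limit (\ref{Dq}) is $+\infty$. This holds for individual clusters and
requires no averaging over rare ones. For $q\ge0$, the quantity
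$(1-q)^{-1}\log\sum_iP_i^q$, with its usual limit at $q=1$, lies between zero
and the logarithm of the number of boxes. There are at most $C(R_n/\ell)^2$
boxes, so all limit points in (\ref{Dq}) lie in $[0,2]$. Therefore
\begin{equation}
q^*=0 .
\end{equation}
The largest singularity exponent, $-\log p_{\min}/\log R_n$, is at least
$R_n^{1/2-o(1)}\ge n^{1/4-o(1)}$ at all large times. By (II) it is at least
$n^{1/2-o(1)}$ along a sequence of times. This excludes both a power law and
the form $\exp[-c(\log n)^2]$ for $p_{\min}$. The decay is at least as fast as
a stretched exponential, the form proposed in \cite{BA}, although no long
channels are needed to produce it.

Finally, the choice $S=\alpha\log R_n$ in (I) gives at least
$R_n^{1-\delta-o(1)}$ boxes with exponents between $\alpha$ and
$(1+\delta)\alpha$. Letting $\delta\to0$, the directly counted spectrum obeys
\begin{equation}
f(\alpha)\ge1\qquad\text{for all }\alpha\ge1 .
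\end{equation}
Only $q\ge0$ contributes to the Legendre transform of $(q-1)D_q$, so that
transform has no descending branch. The spectrum is left-sided, as suggested in
\cite{ME}, and the finite end point estimated for this model in \cite{ASSZ}
cannot persist for large clusters at the resolution (\ref{ell}).

The proof is asymptotic and does not estimate the size at which this behavior
sets in. It does not cover boxes that grow as a power of $R_n$, which would
require much larger cavities. It also uses the continuously variable gap
between two discs, and so makes no assertion about lattice clusters or about
the conformal bumps simulated in \cite{J1,J2}. If $q^*$ is indeed negative for
those bumps, then at the particle scale the negative moments of the harmonic
measure are not universal: for Brownian discs, all of them diverge.

\end{document}
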